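# A short proof of the existence and limit profiles of normalised Gross–Pitaevskii–Poisson solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molle, Moroz and Riey described the solutions with prescribed mass of $-\Delta u+\lambda u+u^3=(I_\alpha*u^2)u$ in $\mathbb R^3$ in three theorems, for $\alpha>1$, $\alpha=1$ and $\alpha<1$. We give one short proof of all three, from textbook inequalities and linear elliptic theory. We replace the $L^2$-sphere by the ball and obtain the mountain pass solution as a fixed point of a compact descent map. No Palais–Smale sequences, deformation lemmas or Pohožaev manifolds are needed. The proof also gives the exact asymptotics at the critical mass for $\alpha=1$, which those authors left open.

## 1. Introduction

### Setting

Let $0<\alpha<3$, and let $I(x)=c_\alpha|x|^{\alpha-3}$, $c_\alpha>0$, be the Riesz kernel on $\mathbb R^3$. Functions are real, $|\cdot|_q$ is the $L^q$ norm, and $f\simeq g$ means $f/g\to1$. Put
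$$D(f,g)=\int (I*f)g,\qquad A(u)=|\nabla u|_2^2,\qquad B(u)=|u|_4^4,\qquad C(u)=D(u^2,u^2),$$
$$F=\tfrac12A+\tfrac14B-\tfrac14C,\qquad E_{\rm Ch}=\tfrac12A-\tfrac14C,\qquad E_{\rm TF}=\tfrac14B-\tfrac14C.$$
The critical points of $F$ on $S_\rho=\{u\in H^1:|u|_2=\rho\}$ are the solutions in $S_\rho$, with an unknown multiplier $\lambda$, of
$$-\Delta u+\lambda u+\varepsilon u^3=(I*u^2)u \tag{$P_\varepsilon$}$$
with $\varepsilon=1$. The case $\varepsilon=0$ is the Choquard equation. We call a solution *regular* if it is positive and radially nonincreasing, lies in $L^1\cap C^2\cap W^{2,s}$ for all $1<s<\infty$, and has $\lambda>0$. Set
$$m_\rho=\inf_{S_\rho}F,\qquad m^{\rm TF}=\inf\{E_{\rm TF}(z):z\in L^2\cap L^4,\ |z|_2=1\}.$$
The dilation $(t\star u)(x)=t^{3/2}u(tx)$ preserves the $L^2$ norm and multiplies $A,B,C$ by $t^2,t^3,t^{3-\alpha}$.

For $\alpha\ne1$, the Choquard ground state level is
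$$\mu=\inf_{S_1}E_{\rm Ch}\quad(\alpha>1),\qquad \mu=\inf_{w\in S_1}\max_{t>0}E_{\rm Ch}(t\star w)\quad(\alpha<1).$$
In [MMR] it is denoted $m_1^{\mathscr C}$ and $M_1^{\mathscr C}$ respectively. Let $\tau=\rho^{2/(\alpha-1)}$. We say that solutions $v_\rho\in S_\rho$ with multipliers $\lambda(v_\rho)$ *have the Choquard limit* if, as $\tau\to0$,
$$F(v_\rho)\simeq\mu\,\rho^{2\frac{\alpha+1}{\alpha-1}},\qquad \lambda(v_\rho)\simeq 2\,\frac{1+\alpha}{1-\alpha}\,\mu\,\rho^{\frac4{\alpha-1}},$$
and if, along every sequence with $\tau\to0$, the functions $\rho^{-\frac{\alpha+2}{\alpha-1}}v_\rho(x/\tau)$ have a subsequence converging in $H^1$ to a positive radial critical point of $E_{\rm Ch}|_{S_1}$ with energy $\mu$.

For $\alpha=1$, a *Choquard ground state* is a nonzero solution of $(P_0)$ with $\lambda=1$ and least action $E_{\rm Ch}+\frac12|\cdot|_2^2$. We shall see that these exist and have a common $L^2$ norm $\rho_*$, and that $B$ attains a minimum $\beta>0$ on the symmetric decreasing ones.

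### The result

**Theorem.** *Let $0<\alpha<3$.*

**(1) Minimisers.** *There is $\rho_0\in[0,\infty)$ such that $m_\rho=0$ for $\rho\le\rho_0$ and $m_\rho<0$ for $\rho>\rho_0$. The map $\rho\mapsto m_\rho$ is strictly decreasing and strictly concave on $[\rho_0,\infty)$. For $0<\rho<\rho_0$ the infimum is not attained. For $\rho>\rho_0$ it is attained by a regular solution $u_\rho$, with multiplier $\lambda_\rho$.*

**(2) Thomas–Fermi limit.** *As $\rho\to\infty$,*
$$m_\rho\simeq m^{\rm TF}\rho^4,\qquad\lambda_\rho\simeq-4m^{\rm TF}\rho^2,\qquad u_\rho/\rho\to z_\infty\ \text{ in }L^2\cap L^4.$$
*Here $z_\infty$ is the unique nonnegative minimiser for $m^{\rm TF}$, up to translation. It is radially nonincreasing, compactly supported and in $C^{0,1/2}$.*

**(3) The case $\alpha>1$.** *Here $\rho_0=0$, and the $u_\rho$ have the Choquard limit as $\rho\to0$.*

**(4) The case $\alpha=1$.** *Here $\rho_0=\rho_*$, and $F|_{S_\rho}$ has no critical point for $0<\rho\le\rho_*$. As $\rho\downarrow\rho_*$,*
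$$m_\rho\simeq-\frac{8(\rho^2-\rho_*^2)^3}{27\beta^2},\qquad \lambda_\rho\simeq\frac{16(\rho^2-\rho_*^2)^2}{9\beta^2}.\tag{1.1}$$
*In particular $\lambda_\rho=O(|m_\rho|^{2/3})$ in this limit. Also $m_\rho\ge-\mathrm{const}\cdot\rho^4(1-\rho_*^2/\rho^2)$ for all $\rho>\rho_*$. Along every sequence $\rho\downarrow\rho_*$, the functions $\lambda_\rho^{-3/4}u_\rho(\lambda_\rho^{-1/2}x)$ have a subsequence converging in $H^1$ to a Choquard ground state $w_*\in S_{\rho_*}$, and $E_{\rm Ch}(w_*)=0$.*

**(5) The case $\alpha<1$.** *There are $0<\bar\rho\le\rho^{**}<\rho^*=\rho_0$ with the following properties.*

* (a) *For $0<\rho<\bar\rho$, $F|_{S_\rho}$ has no critical point.*
* (b) *The infimum $m_{\rho^*}=0$ is attained by a regular solution $u_{\rho^*}$. For $\rho^{**}<\rho<\rho^*$ there is a regular solution $u_\rho$ that is a local minimiser of $F|_{S_\rho}$, with $F(u_\rho)>0$.*
* (c) *For every $\rho>\rho^{**}$ there is a regular solution $v_\rho\in S_\rho$ at a mountain pass level, with $F(v_\rho)>\max\{F(u_\rho),0\}$. It is not a local minimiser of $F$ among radial functions in $S_\rho$.*
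* (d) *The $v_\rho$ have the Choquard limit as $\rho\to\infty$.*

### Previous work and what is new

The Theorem contains Theorems 2.7, 2.13 and 2.14 of Molle, Moroz and Riey [MMR]. We know of no other proof of those results. The problem with fixed $\lambda$ is treated in [LM, GHLM]. The properties of $z_\infty$ are known, see [CHMV, DYY], but we reprove them here.

The main contribution is the proof. It compares with [MMR] as follows.

| Step | In [MMR] | Here |
|---|---|---|
| Global and local minimisers | Ekeland's principle, Palais–Smale sequences | Direct minimisation on the ball |
| Mountain pass solution | Palais–Smale sequences almost satisfying the Pohožaev identity ("type I") | A fixed point of one descent map |
| Its Choquard limit | A second family ("type II"), built on part of the Pohožaev manifold | One dilation estimate for the same family |
| Limit problems and regularity | Quoted from research papers | Proved directly |

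There are also three improvements to the statement.

* Formula (1.1) answers the question at the end of Section 6 of [MMR], where $(\rho-\rho_*)^3\lesssim|m_\rho|\lesssim\rho-\rho_*$ is obtained.
* Nonexistence holds without the hypothesis $\nabla u\in H^1_{\rm loc}$.
* The local minimisers are minimal under nonradial perturbations too.

Several ideas are borrowed. The use of the $L^2$-ball goes back to Bieganowski and Mederski [BM], and the compactness lemma to Lieb [L]. We use the sharp Gagliardo–Nirenberg constant as Weinstein does [W]. Local minimisers behind an energy barrier appear in [JL, MMR]. Our descent map is one step of the concave–convex procedure [YR]. Locating a critical point on a separating set is in the spirit of Ghoussoub and Preiss [GP]. Differentiating the Thomas–Fermi equation to prove uniqueness comes from [BDF, K].

## 2. Tools

Put $p=12/(3+\alpha)\in(2,4)$, and let $u^*$ be the symmetric decreasing rearrangement of $|u|$. Besides Hardy's inequality and linear elliptic theory, we use these textbook facts [LL].

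* $D$ is a bounded, positive semidefinite bilinear form on $L^{p/2}$ (Hardy–Littlewood–Sobolev).
* $A(u^*)\le A(u)$, and $D(f^*,g^*)\ge D(f,g)$ for $f,g\ge0$. Moreover $C(u^*)>C(u)$ unless $|u|$ is a translate of $u^*$.
* The map $n\mapsto A(\sqrt n)$ is convex on nonnegative densities.
* For $2<q<6$, $|u|_q\le\mathrm{const}\,|\nabla u|_2^\theta|u|_2^{1-\theta}$ with $\theta=\frac32-\frac3q$.

In particular, with a best constant $\sigma>0$,
$$\sigma\,C(u)\le A(u)^{\frac{3-\alpha}2}\,|u|_2^{1+\alpha}.\tag{2.1}$$
A nonzero $u$ giving equality is called an *optimiser*.

Split the kernel as $I=J+L$, with $L=\min\{I,\kappa\}$ and $\kappa$ so large that $|J|_1\le\frac12$. The function $L$ is bounded and Lipschitz, and vanishes at infinity. Young's inequality gives
$$C(u)\le\tfrac12B(u)+\kappa|u|_2^4.\tag{2.2}$$

Let $\mathcal B_\rho=\{u\in H^1:|u|_2\le\rho\}$, and let $K_\rho$ be the convex set of its symmetric decreasing elements. By (2.2), $F$ is bounded below on $\mathcal B_\rho$, and its sublevel sets there are bounded in $H^1$.

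**Lemma 1.** *A sequence of symmetric decreasing functions that is bounded in $L^2\cap L^4$ has a subsequence converging in $L^p$, and weakly in $L^2$ and $L^4$, to a symmetric decreasing function.*

*Proof.* By monotonicity the functions are bounded by $\mathrm{const}\cdot\min\{|x|^{-3/2},|x|^{-3/4}\}$, which lies in $L^p$. Apply Helly's selection theorem and dominated convergence. ∎

Along such a subsequence $C$ is continuous, while $|\cdot|_2$, $A$ and $B$ are lower semicontinuous. By *the direct method* we mean rearranging a minimising sequence and applying Lemma 1.

Write $F_\varepsilon=E_{\rm Ch}+\frac\varepsilon4B$, so that $F=F_1$.

**Lemma 2.** *Let $\varepsilon\ge0$.*

(i) *Every weak solution $u\in H^1\setminus\{0\}$ of $(P_\varepsilon)$, with $\lambda\in\mathbb R$, satisfies*
$$4A+3\varepsilon B=(3-\alpha)C,\qquad \lambda|u|_2^2=C-A-\varepsilon B=\frac{(1+\alpha)A+\alpha\varepsilon B}{3-\alpha}>0.\tag{2.3}$$
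*If $u$ is symmetric decreasing, it is regular.*

(ii) *Let $u\in K_\rho\setminus\{0\}$ be a local minimiser on $\mathcal B_\rho$ of a $C^1$ functional $G$ with $G'(u)=F_\varepsilon'(u)$. Then $u\in S_\rho$, and $u$ is a regular solution of $(P_\varepsilon)$.*

*Proof.* (i) Since $u^2\in L^1\cap L^3$, the potential $V=J*u^2+L*u^2$ lies in $L^3+L^\infty$. Hence $\Delta u\in L^2$ and $u\in H^2$.

For a vector field $X\in C_c^\infty$, the curve $s\mapsto u\circ(\mathrm{id}+sX)^{-1}$ is therefore differentiable in $H^1$ at $s=0$. The derivative of $F_\varepsilon+\frac\lambda2|\cdot|_2^2$ along it vanishes. After a change of variables, this says
$$\begin{aligned}&\int\Big[\Big(\tfrac12|\nabla u|^2+\tfrac\lambda2u^2+\tfrac\varepsilon4u^4\Big)\operatorname{div}X-\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju\Big]\\
&\quad=\frac14\iint\Big[2\operatorname{div}X(x)-(3-\alpha)\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}\Big]I(x-y)u^2(x)u^2(y).\end{aligned}$$
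Take $X=x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These fields are uniformly Lipschitz, so dominated convergence as $R\to\infty$ gives
$$\tfrac12A+\tfrac32\lambda|u|_2^2+\tfrac34\varepsilon B=\tfrac{3+\alpha}4C.$$
Testing the equation with $u$ gives $A+\lambda|u|_2^2+\varepsilon B=C$. These two identities yield (2.3).

As $u\in H^2$, it is bounded, Hölder continuous and vanishes at infinity. By the splitting of $I$, the same holds for $V$. Schauder theory gives $u\in C^2$. If $u\ge0$, the strong maximum principle gives $u>0$. Outside a large ball we then have $-\Delta u+\frac\lambda2u\le0$, so $u\le\mathrm{const}\cdot e^{-\sqrt{\lambda/2}\,|x|}$ by comparison. Thus $u$ and $\Delta u$ lie in every $L^s$, $s\ge1$, and $u\in W^{2,s}$ for $1<s<\infty$.

(ii) By the Lagrange multiplier rule, $u$ solves $(P_\varepsilon)$, with $\lambda=0$ if $|u|_2<\rho$. But $\lambda>0$ by (i). ∎

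## 3. Global minimisers: proof of (1)

By the direct method, the minimum of $F$ on $\mathcal B_\rho$ is attained in $K_\rho$. If it is negative, the minimiser is a regular solution in $S_\rho$ by Lemma 2(ii). Otherwise the minimum is $0$, and then $m_\rho=0$ because $F(t\star u)\to0$ as $t\to0$. In both cases
$$m_\rho=\min_{\mathcal B_\rho}F=-\rho^2h(\rho),\qquad h(\rho)=\sup\big\{-\tfrac12A(z)-\rho^2E_{\rm TF}(z):z\in\mathcal B_1,\ E_{\rm TF}(z)\le0\big\}.$$

The function $h$ is finite, nonnegative, nondecreasing and convex, with $h(0)=0$. For $z\in S_1$ and small $t$ we have $E_{\rm TF}(t\star z)<0$. Hence $m^{\rm TF}<0$, and $h(\rho)>0$ for large $\rho$. So the zero set of $h$ is an interval $[0,\rho_0]$.

On $[\rho_0,\infty)$ both $\rho^2$ and $h$ are nondecreasing, convex and positive in the interior, and $\rho^2$ is strictly increasing and strictly convex. Their product is therefore strictly increasing and strictly convex.

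Finally, if $\rho>0$, $u\in S_\rho$ and $F(u)=0$, then $F(su)=\frac12(s^2-s^4)A(u)<0$ for every $s>1$. This forces $\rho\ge\rho_0$. ∎

## 4. The Thomas–Fermi limit: proof of (2)

**Convergence.** Put $z_\rho=u_\rho/\rho$. For every $z\in S_1$,
$$m^{\rm TF}\le E_{\rm TF}(z_\rho)\le E_{\rm TF}(z_\rho)+\frac{A(z_\rho)}{2\rho^2}=\frac{m_\rho}{\rho^4}\le E_{\rm TF}(z)+\frac{A(z)}{2\rho^2}.$$
Now $H^1$ is dense in $L^2\cap L^4$, where $E_{\rm TF}$ is continuous, and $m^{\rm TF}$ is finite by (2.2). Hence $m_\rho/\rho^4$ and $E_{\rm TF}(z_\rho)$ tend to $m^{\rm TF}$, and $A(z_\rho)/\rho^2\to0$. By (2.3), $\lambda_\rho\rho^2=A(u_\rho)-4m_\rho$. So $\lambda_\rho/\rho^2\to-4m^{\rm TF}$.

By (2.2), $z_\rho$ is bounded in $L^4$. Any limit $z$ given by Lemma 1 satisfies $|z|_2\le1$ and
$$|z|_2^4\,m^{\rm TF}\le E_{\rm TF}(z)\le m^{\rm TF}<0.$$
Thus $|z|_2=1$, $z$ is a minimiser, and $B(z_\rho)\to B(z)$ along the subsequence. Since the norms converge, the convergence is strong in $L^2$ and $L^4$. It remains to describe $z$ and show that it is unique.

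**Shape.** Let $\ell=-4m^{\rm TF}>0$, $n=z^2$ and $V=I*n$. By homogeneity, the quadratic form $\int f^2-D(f,f)+\ell(\int f)^2$ is nonnegative for $0\le f\in L^1\cap L^2$, and it vanishes at $n$. Hence $n-V+\ell\ge0$ and $\int(n-V+\ell)n=0$. That is,
$$n=(V-\ell)_+ .\tag{4.1}$$
In particular $n\le J*n+\kappa$. Iterating this and using $|J|_1\le\frac12$ gives $n\le2\kappa$. By (4.1) again,
$$|n(\cdot+y)-n|_\infty\le\tfrac12|n(\cdot+y)-n|_\infty+\operatorname{Lip}(L)|y|.$$
So $n$ is Lipschitz and $z\in C^{0,1/2}$. Since $n$ vanishes at infinity, so does $V$. Then (4.1) shows that $\{n>0\}$ is a ball of finite radius.

**Uniqueness.** By the strict rearrangement inequality, every nonnegative minimiser is a translate of a symmetric decreasing one. Let $n_1,n_2$ be the densities of two symmetric decreasing minimisers, positive exactly on the balls $\Omega_1\subset\Omega_2$. The functions $f_i=-\partial_1n_i$ are bounded, odd in $x_1$, and nonnegative on $U=\Omega_2\cap\{x_1>0\}$. For $x\in U$,
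$$(I*f_i)(x)=\Gamma f_i(x),\qquad \Gamma f(x):=\int_U\big[I(x-y)-I(x-\bar y)\big]f(y)\,dy,$$
where $\bar y=(-y_1,y_2,y_3)$. The kernel of $\Gamma$ is symmetric and strictly positive. Differentiating (4.1) gives $f_1\le\Gamma f_1$ and $f_2=\Gamma f_2$ almost everywhere on $U$.

Choose $\theta$ so that $f=f_1-\theta f_2$ has integral zero over $U$. Then $f\le\Gamma f$. If $f\ne0$, it changes sign in $U$, so $f_+<\Gamma f_+$ there. This gives the contradiction
$$\int_Uf_+f_2<\int_U(\Gamma f_+)f_2=\int_Uf_+\,\Gamma f_2=\int_Uf_+f_2 .$$
Hence $n_1=\theta n_2$, and $\theta=1$ because the masses agree. ∎

## 5. The Choquard limit: proofs of (3) and (4)

**Lemma 3.** *Let $w_k$ be symmetric decreasing, with $|w_k|_2=b>0$, $A(w_k)\to a>0$ and $\sigma C(w_k)\to a^{(3-\alpha)/2}b^{1+\alpha}$. Then a subsequence converges in $H^1$ to an optimiser.*

*Proof.* The limit $w$ from Lemma 1 has $|w|_2\le b$, $A(w)\le a$ and $C(w)=\lim C(w_k)$. By (2.1), both inequalities are equalities. So $w$ is an optimiser, and the weak $H^1$ convergence is strong. ∎

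Take an optimising sequence for (2.1), rearrange it, and scale it so that $a=b=1$. Lemma 3 yields an optimiser $Q\in K_1\cap S_1$.

### 5.1. Rescaling for $\alpha\ne1$

Let $\tau=\rho^{2/(\alpha-1)}$ and $\varepsilon=\tau^\alpha$. The substitution $u=\rho\,(\tau\star w)$ maps $\mathcal B_1$ onto $\mathcal B_\rho$ and gives
$$F(u)=\rho^2\tau^2F_\varepsilon(w).\tag{5.1}$$
It turns solutions of $(P_\varepsilon)$ with multiplier $\lambda$ into solutions of $(P_1)$ with multiplier $\tau^2\lambda$. It also shows that, for each $\varepsilon>0$, the sublevel sets of $F_\varepsilon$ in $\mathcal B_1$ are bounded.

Let $g(y)=\frac12(\sigma y)^{2/(3-\alpha)}-\frac y4$. By (2.1),
$$F_\varepsilon(w)\ge E_{\rm Ch}(w)\ge g(C(w))\ \text{ on }\mathcal B_1,\qquad E_{\rm Ch}(t\star Q)=g(C(t\star Q)).\tag{5.2}$$
The function $g$ has exactly one critical point $r>0$, and
$$(\sigma r)^{2/(3-\alpha)}=\tfrac{3-\alpha}4\,r,\qquad g(r)=\tfrac{1-\alpha}8\,r .$$
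If $\alpha>1$, then $r$ is the minimum point of $g$. If $\alpha<1$, it is the maximum point, $g>0$ on $(0,r]$, and $g(y)\to-\infty$ as $y\to\infty$.

For $w\ne0$, $C(t\star w)$ takes every positive value. So (5.2) gives $\mu=g(r)$ in both cases. For $\alpha<1$, (2.3) shows that a critical point $w$ of $E_{\rm Ch}|_{S_1}$ maximises $E_{\rm Ch}(t\star w)$ at $t=1$. Thus in both cases no critical point has energy below $\mu$.

**Lemma 4.** *Let $\alpha\neq1$. For small $\varepsilon>0$, let $w_\varepsilon\in K_1\cap S_1$ solve $(P_\varepsilon)$. Suppose that $A(w_\varepsilon)$ stays bounded and $F_\varepsilon(w_\varepsilon)\to\mu$ as $\varepsilon\to0$. Then the solutions $\rho\,(\tau\star w_\varepsilon)$ have the Choquard limit.*

*Proof.* We have $\varepsilon B\to0$. Hence $2A-C\to4\mu$ and, by (2.3), $4A-(3-\alpha)C\to0$. Therefore
$$C\to r,\qquad A\to\tfrac{3-\alpha}4r=(\sigma r)^{2/(3-\alpha)},\qquad \lambda\to\tfrac{1+\alpha}4r=2\tfrac{1+\alpha}{1-\alpha}\mu .$$
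Lemma 3 gives convergence in $H^1$ along subsequences. Each limit lies in $S_1$, solves $(P_0)$, has energy $\mu$, and is positive by Lemma 2. Now scale back by (5.1). ∎

**Proof of (3).** Since $3-\alpha<2$, we have $F(t\star u)<0$ for $u\ne0$ and small $t$. So $\rho_0=0$. By (5.2), $\mu\le\min_{\mathcal B_1}F_\varepsilon\le\mu+O(\varepsilon)$. The minimisers are bounded in $H^1$, because $F_\varepsilon\ge\frac12A-\frac1{4\sigma}A^{(3-\alpha)/2}$ on $\mathcal B_1$. Apply Lemma 4. ∎

### 5.2. Proof of (4)

Let $\alpha=1$. We first identify the ground states. By (2.3), a nonzero solution $w$ of $(P_0)$ with $\lambda=1$ has $A=|w|_2^2$ and $C=2A$. Its action is $\frac12|w|_2^2$. By (2.1), $|w|_2^2\ge2\sigma$, with equality exactly when $w$ is an optimiser.

Conversely, scale an optimiser so that $A=|w|_2^2=2\sigma$. By (2.1) it minimises $E_{\rm Ch}$ on its sphere, with value $0$. So it solves $(P_0)$, and $\lambda=1$ by (2.3). Thus $\rho_*^2=2\sigma$, and the ground states are exactly the optimisers with
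$$A(w)=|w|_2^2=\rho_*^2.\tag{5.3}$$
By Lemma 3 the symmetric decreasing ones form a compact set, so $\beta>0$ is attained.

If $0<\rho\le\rho_*$, then $C\le2A$ on $S_\rho$. Hence $F>0$ on $S_\rho$, and the identity $4A+3B=2C$ from (2.3) cannot hold. So there is no critical point.

Now let $\delta=\rho^2-\rho_*^2>0$ and $q=\rho^2/\rho_*^2$. Every $u\in S_\rho$ can be written as $u=\sqrt q\,\big((\delta s)\star w\big)$, with $s>0$ and $w$ satisfying (5.3). Then
$$\frac{F(u)}{\delta^3}=-\frac{q s^2}2+\frac{q^2B(w)s^3}4+\frac{q^2s^2}{4\delta}\big(2\rho_*^2-C(w)\big).\tag{5.4}$$
The last term is nonnegative, and it vanishes exactly for ground states. Testing with a ground state that has $B=\beta$ shows that $m_\rho<0$ for all $\rho>\rho_*$, so $\rho_0=\rho_*$. It also gives
$$\limsup_{\delta\to0}\frac{m_\rho}{\delta^3}\le\min_{s\ge0}\Big(-\frac{s^2}2+\frac{\beta s^3}4\Big)=-\frac8{27\beta^2}.\tag{5.5}$$
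This minimum is attained only at $s=4/(3\beta)$.

Let $(s_\rho,w_\rho)$ correspond to $u_\rho$. Since $m_\rho<0$, (5.4) gives $0\le2\rho_*^2-C(w_\rho)\le2\delta$ and $s_\rho B(w_\rho)\le2$. By Lemma 3, every sequence $\delta\to0$ has a subsequence along which $w_\rho$ converges in $H^1$ to a ground state $w_*$ and $s_\rho\to s\in[0,\infty)$. Along it,
$$\liminf\frac{m_\rho}{\delta^3}\ge-\frac{s^2}2+\frac{B(w_*)s^3}4,\qquad B(w_*)\ge\beta .$$
Comparison with (5.5) gives $m_\rho/\delta^3\to-8/(27\beta^2)$ and $s_\rho\to4/(3\beta)$.

By (2.3),
$$\lambda_\rho\rho^2=A(u_\rho)+\tfrac12B(u_\rho)=\rho^2(\delta s_\rho)^2+O(\delta^3).$$
This proves (1.1). It also shows that $\delta s_\rho\lambda_\rho^{-1/2}\to1$, so $\lambda_\rho^{-1/2}\star u_\rho\to w_*$ in $H^1$ along the subsequence. The lower bound on $m_\rho$ follows from (1.1) near $\rho_*$, and from $m_\rho\ge m^{\rm TF}\rho^4$ elsewhere. ∎

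## 6. The case $\alpha<1$: proof of (5)

### 6.1. Nonexistence

Since $\alpha<1$, we have $L(x)\le\kappa'|x|^{-2}$ for some $\kappa'$. Hardy's inequality $\int u^2(y)|x-y|^{-2}dy\le4A(u)$ then gives $C\le\frac12B+4\kappa'\rho^2A$ on $S_\rho$. By (2.3), a critical point satisfies $4A+3B\le3C$. Hence $\rho\ge\bar\rho:=(3\kappa')^{-1/2}$, which proves (a).

### 6.2. Local minimisers

From now on we use the variables of (5.1). The parameter $\varepsilon=\rho^{-2\alpha/(1-\alpha)}$ decreases from $\infty$ to $0$ as $\rho$ increases. By (5.2), there is a barrier in $\mathcal B_1$ that does not depend on $\varepsilon$:
$$F_\varepsilon\ge\mu>0\ \text{ where }C=r,\qquad F_\varepsilon>0\ \text{ where }0<C\le r.\tag{6.1}$$
By the direct method,
$$\nu(\varepsilon)=\min\{F_\varepsilon(w):w\in\mathcal B_1,\ C(w)\ge r\}$$
is attained in $K_1$. As a minimum of strictly increasing affine functions of $\varepsilon$, the function $\nu$ is strictly increasing and concave, hence continuous, on $(0,\infty)$. It is negative for small $\varepsilon$: test with $t\star Q$ for a large $t$.

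If $\nu(\varepsilon)<\mu$, the minimiser has $C>r$ by (6.1). It is then a local minimiser on $\mathcal B_1$, and so a regular solution in $S_1$ by Lemma 2(ii). By (a), this cannot happen when $\rho<\bar\rho$.

Hence there are unique $\varepsilon^*<\varepsilon^{**}$ with $\nu(\varepsilon^*)=0$ and $\nu(\varepsilon^{**})=\mu$. The corresponding values of $\rho$ satisfy $\bar\rho\le\rho^{**}<\rho^*$. By (6.1), $\min_{\mathcal B_1}F_\varepsilon=\min\{0,\nu(\varepsilon)\}$. So $\rho^*=\rho_0$, and the minimisers for $\varepsilon^*\le\varepsilon<\varepsilon^{**}$ give (b).

### 6.3. A descent map

Fix $\varepsilon<\varepsilon^{**}$. Give $K=K_1$ the metric $|\nabla(u-w)|_2$. Since $K$ is bounded in $L^2$, convergence in $K$ implies convergence in $L^p$ and $L^4$. So $A$, $B$ and $C$ are continuous on $K$. The set
$$Z=\{w\in K:\ C(w)>r,\ F_\varepsilon(w)<\mu\}$$
is nonempty. By (6.1) it contains every $w\in K$ of negative energy.

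For $u\in K$ define
$$G_u(w)=F_\varepsilon(w)+\tfrac14D(w^2-u^2,w^2-u^2)=\tfrac12A(w)+\tfrac\varepsilon4B(w)-\tfrac12D(u^2,w^2)+\tfrac14C(u).$$
The first expression shows that
$$G_u\ge F_\varepsilon,\qquad G_u(u)=F_\varepsilon(u),\qquad G_u'(u)=F_\varepsilon'(u).$$
The second shows that rearranging $w$ does not increase $G_u(w)$, and that $G_u(w)$ is strictly convex in the density $w^2$. By the direct method and this convexity, exactly one element of $K$ minimises $G_u$ over $\mathcal B_1$. Call it $Tu$.

Clearly $T0=0$. By Lemma 2(ii), every nonzero fixed point of $T$ is a regular solution in $S_1$.

**Lemma 5.**

1. *$F_\varepsilon(Tu)\le F_\varepsilon(u)$, with equality only if $Tu=u$.*
2. *$T(Z)\subset Z$.*
3. *If $u_k\in K$ is bounded in $H^1$ and $u_k\to u$ in $L^p$, then $Tu_k\to Tu$ in $K$. In particular, $T$ is continuous.*

*Proof.* 1. We have $F_\varepsilon(Tu)\le G_u(Tu)\le G_u(u)=F_\varepsilon(u)$, and the minimiser in $K$ is unique.

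2. Let $u\in Z$ and $\gamma(s)=\big((1-s)u^2+s(Tu)^2\big)^{1/2}$ for $0\le s\le1$. By convexity,
$$F_\varepsilon(\gamma(s))\le G_u(\gamma(s))\le G_u(u)<\mu .$$
By (6.1), the polynomial $s\mapsto C(\gamma(s))$ never equals $r$ on $[0,1]$. So $Tu\in Z$.

3. The $Tu_k$ are bounded in $H^1$ by part 1, and $G_{u_k}\to G_u$ uniformly on bounded sets. So $Tu_k$ is a minimising sequence for $G_u$. By Lemma 1 and uniqueness, $Tu_k\to Tu$ in $L^p$ and weakly in $H^1$. Consequently $\frac12A+\frac\varepsilon4B$ converges along $Tu_k$ to its value at $Tu$. Both terms are lower semicontinuous, so $A(Tu_k)\to A(Tu)$. Hence the gradients converge strongly. ∎

### 6.4. The mountain pass

Let
$$c_\varepsilon=\inf_\gamma\max_\gamma F_\varepsilon,$$
where $\gamma$ runs over the paths in $K$ from $0$ to $Z$. Such paths exist because $K$ is convex, and $c_\varepsilon\ge\mu$ by (6.1).

Let $W$ be the path component of $0$ in $\{w\in K:F_\varepsilon(w)<c_\varepsilon\}$. Balls in $K$ are convex, so $W$ is open in $K$ and $F_\varepsilon=c_\varepsilon$ on its relative boundary $\partial W$. By the definition of $c_\varepsilon$,
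$$W\cap Z=\emptyset.\tag{6.2}$$

*There is a fixed point of $T$ on $\partial W$.* Take paths $\gamma_k$ from $0$ to $Z$ with $\max_{\gamma_k}F_\varepsilon\to c_\varepsilon$. By Lemma 5, $T\circ\gamma_k$ is again a path from $0$ to $Z$, so it meets $\partial W$. Choose $u_k$ on $\gamma_k$ with $Tu_k\in\partial W$.

The $u_k$ are bounded in $H^1$. By Lemma 1, a subsequence converges in $L^p$ to some $v\in K$ with $F_\varepsilon(v)\le c_\varepsilon$. By Lemma 5, $Tv=\lim Tu_k\in\partial W$. Hence
$$F_\varepsilon(Tv)=c_\varepsilon\ge F_\varepsilon(v),$$
and so $v=Tv\in\partial W$. Thus $v$ is a regular solution in $S_1$, with energy $c_\varepsilon\ge\mu>\max\{\nu(\varepsilon),0\}$.

*It is not a local minimiser.* Take $w_k\in W$ with $w_k\to v$ in $K$. Since $|w_k|_2\le1=|v|_2$, the weak $L^2$ convergence is strong, so $w_k\to v$ in $H^1$. The derivative
$$\partial_sF_\varepsilon(sw)=sA(w)+s^3\big(\varepsilon B(w)-C(w)\big)$$
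equals $-\lambda<0$ at $(s,w)=(1,v)$ by (2.3), and so it is negative nearby. For large $k$ it follows that
$$F_\varepsilon(w_k/|w_k|_2)\le F_\varepsilon(w_k)<F_\varepsilon(v).$$
The functions $w_k/|w_k|_2$ are radial, lie in $S_1$ and converge to $v$ in $H^1$. This proves (c), with $v_\rho=\rho\,(\tau\star v)$.

### 6.5. The limit $\varepsilon\to0$

Fix $t_1$ with $E_{\rm Ch}(t_1\star Q)<0$. For small $\varepsilon$, the map $t\mapsto t\star Q$ on $[0,t_1]$, with $0\star Q=0$, is a path in $K$ from $0$ to $Z$. By (5.2),
$$\mu\le c_\varepsilon\le\mu+O(\varepsilon).$$
By Lemma 4 it remains to bound $A(v)$. Since $v\in\partial W$, it suffices to show that
$$A<\Lambda:=\frac{18\mu}{1-\alpha}\quad\text{on }W,\ \text{ for small }\varepsilon.$$

Suppose not. As $W$ is connected and contains $0$, it contains some $w$ with $A(w)=\Lambda$. For small $\varepsilon$ we have $F_\varepsilon(w)<c_\varepsilon\le2\mu$, and therefore $\frac14C(w)\ge\frac12\Lambda-2\mu$. Also $B(w)\le\mathrm{const}\cdot\Lambda^{3/2}$. So for $1\le t\le2$ and small $\varepsilon$,
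$$\frac1t\frac{d}{dt}F_\varepsilon(t\star w)=\Lambda+\tfrac34\varepsilon B(w)t-\tfrac{3-\alpha}4C(w)t^{1-\alpha}\le-\tfrac{1-\alpha}2\Lambda+6\mu+O(\varepsilon)\le-2\mu .$$
The energy decreases along this arc, so the arc stays in $W$. Its endpoint satisfies $F_\varepsilon(2\star w)<2\mu-3\mu<0$, so it lies in $Z$. This contradicts (6.2).

This proves (d) and completes the proof of the Theorem. ∎
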